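\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Removable paths with a polylogarithmic loss of connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz asked how highly connected a graph must be so that any two of its
vertices are joined by a path whose deletion leaves a $k$-connected graph.
We show that for graphs on $n$ vertices, connectivity $k+O(\log^4 n)$ is
enough. More precisely, in a $K$-connected graph the path can be chosen so
that its deletion lowers the connectivity by only
$O(\log^2 n+\log^3K\log n)$. Hence the answer is $(1+o(1))k$ for graphs with
$2^{o(\sqrt k)}$ vertices. The path can also be made to avoid any $K/2$
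prescribed vertices, and similar bounds hold for linkages, for disjoint
trees with prescribed terminals, and for subdivisions with prescribed branch
vertices. The main tool is a small family of vertex sets which detects every
deletion that substantially lowers the connectivity.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise, $\log$ is to the base
$2$, and $[r]=\{1,\ldots,r\}$. Let $G$ be a graph and $S\subseteq V(G)$. We
write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and
put $N[S]=N(S)\cup S$. The subgraph induced by $S$ is $G[S]$, and
$G-S=G[V(G)\setminus S]$. For a subgraph $P$ of $G$ we abbreviate $G-V(P)$ to
$G-P$. A graph is \emph{$k$-connected} if it has more than $k$ vertices and
cannot be disconnected by deleting fewer than $k$ vertices.

Tutte \cite{Tu63} showed that any two vertices of a $3$-connected graph $G$
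are joined by a path $P$ with $G-P$ connected. In 1975, Lov\'asz proposed the
following extension.

\begin{conjecture}[Lov\'asz \cite{Lo75}]\label{lovasz}
For each positive integer $k$ there is a least integer $f(k)$ such that any
two vertices of an $f(k)$-connected graph $G$ are joined by a path $P$ for
which $G-P$ is $k$-connected.
\end{conjecture}

Chen, Gould and Yu \cite{CGY03} and Kriesell \cite{Kr01} proved that $f(2)=5$.
Kawarabayashi, Lee, Reed and Wollan \cite{KLRW08} proved a version in which
only the edges of an induced path are deleted. Du, Li, Xie and Yu
\cite{DLXY24} showed that, for $k=1$, connectivity $2m+2$ allows the path to
avoid $m$ prescribed vertices. Such avoidance problems were studied for
$k\le2$ by Hong, Kang and Yu \cite{HKY15} and by Qi and Yan \cite{QY24}.

We are interested in how much connectivity has to be lost when $k$ is large.
If the bound may depend on the number $n$ of vertices, then connectivity
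$O(k+\log n)$ suffices. Indeed, by the sampling theorem of Censor-Hillel,
Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK17}, both sides of a random
bipartition then keep a constant fraction of the connectivity, and the path
can be routed through one side. We replace this multiplicative loss by a
polylogarithmic additive one. Throughout, let
\[
  \lambda(K,n)=\log^2 n+\log^3K\cdot\log n .
\]

\begin{theorem}\label{path}
There is an absolute constant $C$ with the following property. Let $G$ be a
$K$-connected graph on $n$ vertices, and let $k$ be a positive integer with
$K\ge k+C\lambda(K,n)$. Then any two vertices of $G$ are joined by an induced
path $P$ such that $G-P$ is $k$-connected.
\end{theorem}

In particular, connectivity $k+O(\log^4n)$ suffices. Complete graphs show
that at least $k+2$ is needed, so for $n=2^{o(\sqrt k)}$ the connectivity
required in Lov\'asz's problem is $(1+o(1))k$. We stress that the additive
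term depends on $n$. Thus Theorem~\ref{path} does not prove
Conjecture~\ref{lovasz}. It gives a much stronger conclusion than the
conjecture asks for, but only when $k$ is large compared with $\log^2 n$.

A loss this small cannot be obtained by deleting an independent random sample
of the vertices which contains the path. Consider two large cliques joined by
a matching of size $K$. The sampling rate must be $\Omega(K^{-1/2})$ for the
sample to be likely to contain a matching edge, and deleting such a sample
typically lowers the connectivity by $\Omega(\sqrt K)$.

Theorem~\ref{path} is a special case of our main result, which allows several
sets of terminals and a large set of vertices to be avoided.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be a
$K$-connected graph on $n$ vertices, and let $A,B_1,\ldots,B_r$ be pairwise
disjoint subsets of $V(G)$, where $r\ge1$ and each $B_i$ is nonempty. Put
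$m=|A|$ and $\ell=\sum_i|B_i|$, and let $k$ be a positive integer. Suppose that
\begin{itemize}
\item[(i)] $K\ge\max\{k,m\}+C(\ell+\lambda(K,n))$, and
\item[(ii)] $(K-k)(K-m)\ge CrK\log n$.
\end{itemize}
Then $G-A$ has pairwise disjoint connected subgraphs $T_1,\ldots,T_r$ with
$B_i\subseteq V(T_i)$ for $i\in[r]$, such that $G-S$ is $k$-connected for
every $S\subseteq\bigcup_iV(T_i)$.
\end{theorem}

The term $\max\{k,m\}$ cannot be lowered, since $A$ may separate $B_1$ when
$K\le m$. If $\min\{k,m\}\le K/2$, then (ii) already follows from
$K\ge\max\{k,m\}+2Cr\log n$.

The obstacle to a probabilistic proof is that a graph can have exponentially
many minimum vertex cuts, and that cuts of every size are relevant. We
overcome it with the following result, which may be useful elsewhere.

\begin{theorem}\label{detect}
There is an absolute constant $c$ with the following property. Let $K\ge2$,
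let $G$ be a $K$-connected graph on $n$ vertices, and let
$\lambda=\lambda(K,n)$. Then there are families
$\mathcal W_0,\mathcal W_1,\ldots$ of subsets of $V(G)$ such that
\begin{itemize}
\item[(i)] $|\mathcal W_j|\le 2^{c\lambda+6j}$, and $|W|\le 2K+j$ for all
  $W\in\mathcal W_j$, and
\item[(ii)] if $t$ is an integer with $0\le t<K$, $S\subseteq V(G)$, and $G-S$
  is not $(K-t)$-connected, then $|S\cap W|\ge t+j-c\lambda$ for some $j\ge0$
  and some $W\in\mathcal W_j$.
\end{itemize}
\end{theorem}

Our arguments build on several earlier ideas. Counting cuts by contracting
edges that do not cross them goes back to Karger (see \cite{KS96}), and our
separate treatment of heavily used vertices resembles the branching on large
hyperedges in \cite{FPZ19}. Merging components in logarithmically many rounds
was applied to vertex connectivity in \cite{CGK14,CGGHK17}. Belgi and Nutov
\cite{BN26}, who determined the leading constant for edge sampling, group
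vertex cuts by means of a random set missing the cut, and mark one crossing
edge on each of $K$ disjoint paths. We use both devices. Apart from Menger's
theorem, the only outside result we need is a special case of the sampling
theorem of \cite{CGGHK17}, stated in Section~3.

In Section~2 we outline the proofs and introduce rooted partitions. In
Section~3 we prove Theorem~\ref{detect}. In Section~4 we construct a random
tree that meets any given set in few vertices. In Section~5 we complete the
proofs of Theorems~\ref{path} and \ref{main}, and discuss related conjectures.

\section{Rooted partitions}

Both halves of the proof start with the partition of $V(G)$ into singletons
and merge parts along edges. To find the path, we merge along randomly chosen
stars. A chosen star may contain many vertices of one small cut. However, a
path uses at most two edges of each star, and so the path meets any fixed set
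in few vertices.

To prove Theorem~\ref{detect}, we fix a cut $Z$ and merge parts without ever
joining two components of $G-Z$. At each step we choose from a short list of
possible merges, which does not depend on $Z$. If only a few parts remain in
the end, then $Z$ is located precisely enough. If instead $Z$ obstructs every
merge on the list, then we learn all of $Z$ except for $O(|Z|-K)$ vertices,
and these can be counted more crudely.

Let $G$ be a $K$-connected graph with at least $2K$ vertices, and fix an
ordering of $V(G)$. A \emph{rooted partition} $\mathcal P$ is a partition of
$V(G)$ in which each part has a distinguished vertex, its \emph{root}. A part
$T$ is \emph{small} if $|V(G)\setminus T|\ge K$. All parts but at most one
are small.

Let $T$ be a small part. By Menger's theorem, there are $K$ paths from the
root of $T$ to $V(G)\setminus T$, disjoint except for the root, each having
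only its last vertex outside $T$. We fix such paths once and for all, for
every rooted partition and each of its small parts. Their last edges,
directed out of $T$, are the \emph{links} of $T$. A link $uv$ has \emph{tail}
$u\in T$ and \emph{head} $v\notin T$. The tail is \emph{proper} if it is not
the root of $T$. The \emph{support} of a link consists of its head, together
with its tail if the tail is proper. By construction,
\begin{itemize}
\item[(L1)] the $K$ links of a small part have pairwise disjoint supports, and
\item[(L2)] each vertex is the proper tail of at most one link of $\mathcal P$.
\end{itemize}

A \emph{move} is a set $M$ of links belonging to distinct parts, and its
support is the union of their supports. To \emph{apply} $M$ is to unite, for
every link in $M$, the parts containing its two ends. In each newly formed
part, the root is the first vertex that is the head of a link in $M$. At least
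$|M|$ old parts are merged, and each new part contains at least two of them.
Therefore
\begin{itemize}
\item[(L3)] applying $M$ decreases the number of parts by at least $|M|/2$.
\end{itemize}

The next lemma supplies the short list of merges.

\begin{lemma}\label{moves}
Let $\rho$ be a positive integer, and let $\mathcal P$ be a rooted partition
with more than $32\rho^2$ parts. Then there exist a set $F\subseteq V(G)$ with
$|F|\le K$ and a list of at most $2\rho K$ moves, each with at least
$|\mathcal P|/(128\rho^2)$ links, such that the following holds. If
$Z\subseteq V(G)$ meets the support of every move on the list, then
\[
  |F\setminus Z|\le |Z\setminus F|/\rho
  \qquad\mbox{and}\qquad
  K-|F|\le |Z\setminus F|/\rho .
\]
\end{lemma}

\begin{proof}
Let $p$ be the number of small parts, so $p\ge32\rho^2$ and
$p\ge|\mathcal P|/2$. Put $\mu=\lfloor p/(32\rho^2)\rfloor$ and
$\theta=\rho\mu$. Then $\mu\ge p/(64\rho^2)\ge|\mathcal P|/(128\rho^2)$. Every
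move we construct will have at least $\mu$ links.

For $F\subseteq V(G)$, let $g(F)$ be the number of links whose support meets
$F$ in exactly the head. Among all sets $F$ with $|F|\le K$, choose one that
maximizes $g(F)-\theta|F|$. For $v\in V(G)$, let $L_v$ be the set of links
with head $v$ whose support is disjoint from $F\setminus\{v\}$. We claim that
\begin{itemize}
\item[(1)] $|L_v|\ge\theta$ for $v\in F$, and if $|F|<K$ then
  $|L_v|\le2\theta$ for $v\notin F$.
\end{itemize}
For $v\in F$ we have $g(F\setminus\{v\})\ge g(F)-|L_v|$, so $|L_v|\ge\theta$
by the choice of $F$. For $v\notin F$, (L2) gives
$g(F\cup\{v\})\ge g(F)+|L_v|-1$. So if $|F|<K$, then
$|L_v|\le\theta+1\le2\theta$. This proves (1).

\medskip

By (L1), links with the same head belong to distinct parts. For each $v\in F$,
we put on the list $\rho$ disjoint subsets of $L_v$, each of size $\mu$. Call
these moves \emph{heavy}. Let $d=K-|F|$. Next we show that
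\begin{itemize}
\item[(2)] there are $2\rho d$ moves, each with at least $\mu$ links and with
  support disjoint from $F$, such that no vertex is a head in two of them.
\end{itemize}
We may assume $d>0$. By (L1), each small part has at least $d$ links whose
supports miss $F$. Keep exactly $d$ of them for each small part, and call
these $pd$ links \emph{available}. We build the moves one after another, and
more than $pd/2$ links will remain available throughout.

Suppose that the move $M$ under construction has fewer than $\mu$ links. Call
a part \emph{fresh} if it has no link in $M$. At most $\mu d\le pd/4$
available links belong to parts that are not fresh. So at least half of the
available links belong to fresh parts. Hence there is a vertex $v$ which is
the head of some available link, and for which at least half of the available
links with head $v$ belong to fresh parts. Add those links of fresh parts to
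$M$, and declare all links with head $v$ unavailable. Repeat this until
$|M|\ge\mu$.

By (1), we always have $|M|\le\mu+2\theta\le3\theta$. So constructing $M$
makes at most $2|M|\le6\theta$ links unavailable. Over $2\rho d$ moves, the
total is at most $12\rho^2\mu d<pd/2$, as required. This proves (2).

\medskip

Add the moves from (2) to the list, and call them \emph{light}. The list now
has $\rho|F|+2\rho d\le2\rho K$ members. Suppose that $Z$ meets all their
supports. If $v\in F\setminus Z$, then each of the $\rho$ heavy moves at $v$
has a link whose proper tail lies in $Z\setminus F$. By (L2), all these tails
are distinct, so $\rho|F\setminus Z|\le|Z\setminus F|$. The support of each
light move meets $Z\setminus F$. By (2) and (L2), a vertex lies in the
supports of at most two light moves. Hence $2\rho d\le2|Z\setminus F|$.
\end{proof}

\section{Counting cuts}

In this section we prove Theorem~\ref{detect}. Censor-Hillel, Ghaffari,
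Giakkoupis, Haeupler and Kuhn \cite{CGGHK17} showed that there are absolute
constants $\alpha,\beta>0$ for which the following holds. Suppose that each
vertex of an $a$-connected graph with at most $n$ vertices is retained
independently with probability $p$, where $p^2a\ge\alpha\log n$. Then the
retained vertices induce a connected graph with probability at least
$1-e^{-\beta p^2a}$.

We use only the case $p=1/2$. In that case, the probability that some vertex
has no retained neighbor is at most $n2^{-a}$. Fix $n\ge3$ and put
$a=\lceil c_0\log n\rceil$, where $c_0$ is a sufficiently large absolute
constant. In a graph $H$ with at most $n$ vertices, call a set $Y$ an
\emph{anchor} if $|Y|=1$ or $H[Y]$ is $a$-connected. We then have the
following.
\begin{itemize}
\item[($*$)] If $Y$ is an anchor and $U$ is a uniformly random subset of $Y$,
  then with probability at least $1/2$, the graph $H[U]$ is connected and
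  $Y\subseteq N[U]$.
\end{itemize}

A set $Z\subseteq V(H)$ is an \emph{anchored cut} if $Z=N(D)$ for some anchor
$Y$ and the vertex set $D$ of some component of $H-N[Y]$. In this situation
$Z\subseteq N(Y)$, the graph $H[D]$ is a component of $H-Z$, and $Y$ is
disjoint from $D\cup Z$. We begin with the crude count.

\begin{lemma}\label{crude}
A graph $H$ with at most $n$ vertices has at most $2n^24^s$ anchored cuts of
size $s$.
\end{lemma}

\begin{proof}
Let $U$ be a uniformly random subset of $V(H)$. For each anchored cut $Z$ of
size $s$, fix $Y$ and $D$ as in the definition. Say that $U$ \emph{exposes}
$Z$ if $U\cap Z=\emptyset$, the graph $H[U\cap Y]$ is connected, and
$Y\subseteq N[U\cap Y]$. By ($*$), this happens with probability at least
$2^{-s-1}$. So it suffices to show that any fixed $U$ exposes at most $n^22^s$
anchored cuts of size $s$.

Suppose that $U$ exposes $Z$. Let $Q$ be the vertex set of the component of
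$H[U]$ containing $U\cap Y$, and let $w\in D$. Then $Q$ is disjoint from
$D\cup Z$. Since $Z\subseteq N(Y)$ and $Y\subseteq N[Q]$, each $z\in Z$ is
joined to $Q$ by a path of length at most two in $H-(Z\setminus\{z\})$. There
are at most $n^2$ choices for $(Q,w)$. We recover $Z$ from $(Q,w)$ by $s$
binary choices.

We maintain sets $D_0\subseteq D$ and $Z_0\subseteq Z$, starting with
$D_0=\{w\}$ and $Z_0=\emptyset$. As long as
$N(D_0)\setminus Z_0\ne\emptyset$, let $x$ be the first vertex of this set in
a fixed ordering. Note that $x\in D\cup Z$. If $H-Z_0$ has no path of length
at most two from $x$ to $Q$, then $x\notin Z$, and we add $x$ to $D_0$.
Otherwise, take the first such path in a fixed ordering. It starts in
$D\cup Z$ and ends outside $D\cup Z$. So one of its at most two vertices
outside $Q$ lies in $Z\setminus Z_0$. We use one binary choice to name such a
vertex, and add it to $Z_0$.

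The procedure stops with $N(D_0)\subseteq Z_0$. Since $H[D]$ is connected,
this gives $D_0=D$ and $Z_0=Z$. Exactly $s$ binary choices were used.
\end{proof}

In a $K$-connected graph, the dependence on the size of the cut can be
replaced by a dependence on its excess over $K$. The exceptions are cuts that
can be located in another way.

\begin{lemma}\label{fine}
Let $K\ge2$, let $G$ be a $K$-connected graph on $n\ge2K$ vertices, and let
$\lambda=\lambda(K,n)$. Then there is a family $\mathcal X$ of at most
$2^{O(\lambda)}$ vertex sets, each of size at most $2K$, with the following
property. For each $j\ge0$, all but at most $2^{O(\lambda)+6j}$ anchored cuts
$Z$ of size $K+j$ satisfy $|Z\cap W|\ge K$ for some $W\in\mathcal X$. The
implied constants are absolute.
\end{lemma}

\begin{proof}
Let $\rho=\lceil\log K\rceil+4$. For each rooted partition with more than
$32\rho^2$ parts, fix a set $F$ and a list of moves as in Lemma~\ref{moves}.

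Let $Z$ be an anchored cut, with $Y$ and $D$ as in the definition. Start with
the partition into singletons. As long as there are more than $32\rho^2$ parts
and some move on the current list has support disjoint from $Z$, apply the
first such move. Let $\mathcal P_Z$ be the final rooted partition. We claim
that
\begin{itemize}
\item[(1)] there are at most $2^{O(\lambda)}$ possibilities for $\mathcal P_Z$.
\end{itemize}
By (L3), each step multiplies the number of parts by at most
$1-1/(256\rho^2)$. So there are at most $256\rho^2\ln n$ steps. At each step
we either stop or choose one of at most $2\rho K$ moves. Since
$\rho=O(\log K)$, there are $2^{O(\log^3K\log n)}$ outcomes. This proves (1).

\medskip

We also claim that, throughout the process,
\begin{itemize}
\item[(2)] for every part $T$, the set $T\setminus Z$ is contained in one
  component of $G-Z$, and if $|T|\ge2$ then the root of $T$ is not in $Z$.
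\end{itemize}
This holds initially. Suppose it holds before a move $M$ is applied. The heads
of $M$ are outside $Z$, and hence so are the new roots. Consider a link of
$M$. Its tail is outside $Z$ if it is proper, and also if it is the root of a
part of size at least two. So the link is either an edge of $G-Z$ or a link of
a part $\{z\}$ with $z\in Z$. Uniting parts along edges of $G-Z$ preserves the
first assertion of (2). A part $\{z\}$ with $z\in Z$ contains no head of $M$
and has at most one link in $M$, so it is just added to one other part. This
proves (2).

\medskip

We now define $\mathcal X$. Take any rooted partition counted in (1) that has
at most $32\rho^2$ parts, any union $X$ of its parts, and any two nonadjacent
vertices $w\in X$ and $w'\notin X$. Fix $K$ internally disjoint $w$-$w'$
paths, and on each of them mark an edge with exactly one end in $X$. Put the
set of ends of the marked edges into $\mathcal X$. This set has size at most
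$2K$. By (1), we have
$|\mathcal X|\le2^{O(\lambda)}\cdot2^{32\rho^2}n^2=2^{O(\lambda)}$. Moreover,
\begin{itemize}
\item[(3)] if $|\mathcal P_Z|\le32\rho^2$, then $|Z\cap W|\ge K$ for some
  $W\in\mathcal X$.
\end{itemize}
To see this, let $X$ be the union of the parts of $\mathcal P_Z$ that meet
$D$. By (2), $D\subseteq X\subseteq D\cup Z$. So every edge with exactly one
end in $X$ has an end in $Z$. Choose $w\in D$ and $w'\in Y$. These vertices
are nonadjacent and lie outside $Z$. Hence each of the $K$ marked edges for
$(X,w,w')$ contains a vertex of $Z$ internal to its path. These $K$ vertices
are distinct, proving (3).

\medskip

It remains to count the anchored cuts $Z$ of size $K+j$ with
$\mathcal P_Z=\mathcal P$, for a fixed $\mathcal P$ with more than $32\rho^2$
parts. Let $F$ be the set fixed for $\mathcal P$, and put $s=|Z\setminus F|$.
Since $Z$ meets the support of every move on the list, Lemma~\ref{moves} gives
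$|F\setminus Z|\le s/\rho$ and
\[
  K+j=|F|-|F\setminus Z|+s\ge K-2s/\rho+s\ge K+s/2 .
\]
Thus $s\le2j$. Given $s$, there are at most $(K+1)^{s/\rho}\le2^s$ choices for
$F\setminus Z$, and this choice determines $F\cap Z$.

Let $H=G-(F\cap Z)$. Since $F\cap Z\subseteq N(Y)$, the set $Y$ is an anchor
of $H$, and deleting its closed neighborhood from $H$ leaves $G-N[Y]$. So
$Z\setminus F$ is an anchored cut of $H$ of size $s$. By Lemma~\ref{crude},
the number of cuts $Z$ in question is at most
\[
  \sum_{s=0}^{2j}2^s\cdot2n^24^s\le4n^22^{6j}.
\]
Together with (1) and (3), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{detect}]
If $G-S$ is not $(K-t)$-connected, then $|S|>t$. So when $n<2K$, we may take
$\mathcal W_0=\{V(G)\}$ and let the other families be empty.

Assume $n\ge2K$. Let $\mathcal W_j$ consist of the exceptional anchored cuts
of size $K+j$ in Lemma~\ref{fine}. Add the members of $\mathcal X$ to
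$\mathcal W_0$, and add $V(G)$ to $\mathcal W_{n-K}$. Then (i) holds if $c$ is
large enough.

To prove (ii), suppose that $G-S$ is not $(K-t)$-connected. If $G-S$ has at
most $K-t$ vertices, then $|S|\ge t+(n-K)$, and we take $W=V(G)$. Otherwise
there is a set $S'$ with $|S'|<K-t$ such that $G-(S\cup S')$ is disconnected.
Let $Y$ be the vertex set of one of its components.

As long as $G[Y]$ can be disconnected by deleting fewer than $a$ vertices,
delete such vertices and replace $Y$ by the vertex set of a smallest remaining
component. Each such step at least halves $|Y|$, so there are at most $\log n$
steps. At the end, $G[Y]$ is $a$-connected or $|Y|\le a$. In the latter case,
replace $Y$ by one of its vertices. We obtain an anchor $Y$ with
\[
  |N(Y)\setminus S|\le K-t+a(\log n+1)\le K-t+c\lambda .
\]

The other components of $G-(S\cup S')$ are disjoint from $N[Y]$. So there is
an anchored cut $Z\subseteq N(Y)$, and
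$|Z\setminus S|\le K-t+c\lambda$. Since $G$ is $K$-connected, $|Z|=K+j$ for
some $j\ge0$. If $Z$ is exceptional, then $Z\in\mathcal W_j$ and
$|S\cap Z|\ge t+j-c\lambda$. Otherwise $|Z\cap W|\ge K$ for some
$W\in\mathcal W_0$, and then $|S\cap W|\ge t-c\lambda$.
\end{proof}

\section{A random tree}

We next connect a given set of terminals by a tree that is unlikely to have
many vertices in any fixed set. For $n\ge3$, put $R=2\lceil2\log n+2\rceil$.

\begin{lemma}\label{tree}
Let $q$ be a positive integer, let $H$ be a $2q$-connected graph with at most
$n$ vertices, and let $B$ be a nonempty subset of $V(H)$. Then there is a
random set $Q$ with $B\subseteq Q\subseteq V(H)$ such that
\begin{itemize}
\item[(i)] $H[Q]$ is connected with probability at least $1-1/(4n)$, and
\item[(ii)] for every fixed set $W$,
  \[
    \mathbb E\,2^{8|Q\cap W|}\le2^{16|B|+2^{26}|W|R/q}.
  \]
\end{itemize}
\end{lemma}

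\begin{proof}
The graph $H$ is $q$-connected and has more than $2q$ vertices. So we may use
the rooted partitions of Section~2 with $q$ in place of $K$.

Start with the partition into singletons, and perform $R$ rounds. In each
round, \emph{select} every vertex independently with probability $1/q$. Each
small part that has a link with a selected head \emph{picks} one such link.
Then apply the move consisting of the picked links. Let $J$ be the spanning
subgraph of $H$ formed by the links picked in all rounds. Every part of the
final partition induces a connected subgraph of $J$.

If $J$ is connected, let $T$ be a minimal subtree of $J$ containing $B$, and
put $Q=V(T)$. Otherwise put $Q=B$.

By (L1), a small part picks a link with probability $1-(1-1/q)^q>0.6$. A
partition with $p$ parts has at least $p-1$ small parts. So by (L3), each
round multiplies the expected value of $p-1$ by at most $0.7$. The probability
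that more than one part remains is therefore at most $0.7^Rn\le1/(4n)$. This
proves (i).

To prove (ii), fix $W$. Call a vertex a \emph{candidate} in a given round if
it belongs to $W$, or is the head of a link of the current partition whose
proper tail belongs to $W$. By (L2), there are at most $2|W|$ candidates in
each round. They are determined before the selection in that round. Let $\xi$
be the total number of selected candidates over all rounds. Conditioning on
one round after another, we obtain
\begin{itemize}
\item[(1)] $\mathbb E\,2^{24\xi}\le(1+2^{24}/q)^{2|W|R}\le2^{2^{26}|W|R/q}$.
\end{itemize}
So it suffices to show that
\begin{itemize}
\item[(2)] $|Q\cap W|\le3\xi+2|B|$.
\end{itemize}
We may assume that $J$ is connected. Let $I$ be the set of vertices of $T$
that were selected candidates in some round. Then $|I|\le\xi$.

Consider $x\in(Q\cap W)\setminus(B\cup I)$. As $x$ is a candidate in every
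round, it was never selected. Hence $x$ was never the head of a picked link,
and so it was never the root of a part other than $\{x\}$. The part $\{x\}$
picks at most one link during the whole process, because it is merged as soon
as it does so. All leaves of $T$ lie in $B$, so $x$ is incident with at least
two edges of $T$. One of them is therefore a picked link with proper tail $x$.
Its head was a selected candidate in that round, and so it belongs to $I$.

Thus every vertex of $Q\cap W$ lies in $B\cup I$ or is adjacent in $T$ to a
vertex of $I$. Since $T$ has at most $|B|$ leaves, the degrees in $T$ of the
vertices of $I$ sum to at most $2|I|+|B|$. This proves (2), and (ii) follows
from (1) and (2).
\end{proof}

\section{Conclusion}

We first prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda=\lambda(K,n)$, $x=K-k$, $y=K-m$ and $q=\lfloor y/4\rfloor$. The
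graph $G-A$ is $y$-connected. We will apply Theorem~\ref{detect} to a
$K'$-connected graph $G'$ with parameter $t$, for each of the two triples
\[
  (G',K',t)=(G,K,x)
  \qquad\mbox{and}\qquad
  (G',K',t)=(G-A,\,y,\,\lfloor y/2\rfloor).
\]
Since $\lambda(\cdot,\cdot)$ is increasing in both variables, the conclusions
of Theorem~\ref{detect} hold with our $\lambda$ in both cases. If $C$ is large
enough, then for both triples
\begin{itemize}
\item[(1)] $t\ge3\ell+2c\lambda+1$ and $K'rR/q\le2^{-27}t$.
\end{itemize}
The first inequality follows from hypothesis (i). For the second, note that
$q\ge y/8$ and $R=O(\log n)$. By hypothesis (ii),
$KrR/q=O(Kr\log n/y)=O(x/C)$. As $x\le K$, hypothesis (ii) also gives
$y\ge Cr\log n$, and so $yrR/q=O(r\log n)=O(y/C)$. This proves (1).

\medskip

We choose random sets $Q_1,\ldots,Q_r$ in turn. Given $Q_1,\ldots,Q_{i-1}$,
let
\[
  G_i=G-\Big(A\cup\bigcup_{h<i}Q_h\cup\bigcup_{h>i}B_h\Big).
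\]
If $G_i$ is $2q$-connected, obtain $Q_i$ from Lemma~\ref{tree} applied to
$G_i$ and $B_i$. Otherwise put $Q_i=B_i$. The sets $Q_i$ are pairwise
disjoint, they avoid $A$, and $B_i\subseteq Q_i$. Let $Q=\bigcup_iQ_i$.

Fix one of the two triples, and let $\mathcal W_0,\mathcal W_1,\ldots$ be the
families given by Theorem~\ref{detect} for $G'$. We claim that
\begin{itemize}
\item[(2)] with probability more than $3/4$, we have
  $|Q\cap W|<t+j-c\lambda$ for all $j\ge0$ and all $W\in\mathcal W_j$.
\end{itemize}
Let $W\in\mathcal W_j$, so $|W|\le2K'+j$. By (1) and $t\le K'$, we have
$2^{26}|W|rR/q\le t+j$. The bound in Lemma~\ref{tree}(ii) holds for $Q_i$
conditionally on $Q_1,\ldots,Q_{i-1}$, including the case in which we put
$Q_i=B_i$. Hence
\[
  \mathbb E\,2^{8|Q\cap W|}\le2^{16\ell+t+j}.
\]
By Markov's inequality, $|Q\cap W|\ge t+j-c\lambda$ has probability at most
$2^{16\ell+8c\lambda-7t-7j}$. Summing over all $j$ and $W$, and using (1)
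again, we get
\[
  \sum_{j\ge0}2^{c\lambda+6j}\cdot2^{16\ell+8c\lambda-7t-7j}
  =2^{16\ell+9c\lambda-7t+1}<1/4 .
\]
This proves (2).

\medskip

Since $r\le n$, with probability at least $3/4$ every application of
Lemma~\ref{tree} produces a connected set. So there is an outcome for which
this happens and the inequalities in (2) hold for both triples. Fix such an
outcome.

By Theorem~\ref{detect}(ii), for every $S\subseteq Q$ the graph $G-S$ is
$k$-connected and the graph $G-(A\cup S)$ is $\lceil y/2\rceil$-connected. In
particular, every $G_i$ is $2q$-connected. So every $Q_i$ was obtained from
Lemma~\ref{tree}, and the graphs $T_i=G[Q_i]$ are as required.
\end{proof}

To deduce Theorem~\ref{path}, apply Theorem~\ref{main} with $A=\emptyset$ and
$r=1$, letting $B_1$ consist of the two given vertices. Both hypotheses hold
if the constant in Theorem~\ref{path} is large enough. Let $P$ be a shortest
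path between the two vertices in $G[V(T_1)]$. Then $P$ is induced and $G-P$ is
$k$-connected.

\medskip

Conjecture~\ref{lovasz} has several proposed strengthenings. Hong, Kang and Yu
\cite{HKY15} ask for a removable induced cycle that passes through a given
edge and avoids given vertices. Kawarabayashi and Ozeki \cite{KO11} ask for
many internally disjoint paths that are removable together, and Qi and Yan
\cite{QY24} consider such paths avoiding given vertices. Theorem~\ref{main}
gives all of these conclusions, again with an additive term depending on $n$.

\begin{corollary}\label{others}
There is an absolute constant $C$ with the following property. Let $G$ be a
$K$-connected graph on $n$ vertices, let $A$ be a set of $m$ vertices of $G$,
and let $k,r$ be positive integers. Suppose that
\[
  K\ge\max\{k,m\}+C(\lambda(K,n)+r\log n)
  \qquad\mbox{and}\qquad K\ge2\min\{k,m\}.
\]
\begin{itemize}
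\item[(i)] Every edge of $G-A$ lies in an induced cycle $O$ of $G-A$ such that
  $G-O$ is $k$-connected.
\item[(ii)] Let $H$ be a loopless multigraph with $r$ edges and no isolated
  vertices, with $V(H)\subseteq V(G)\setminus A$. Then $G-A$ contains a
  subdivision $H'$ of $H$, in which each vertex of $H$ represents itself,
  such that $G-H'$ is $k$-connected.
\end{itemize}
\end{corollary}

\begin{proof}
We prove (ii) first. The graph $G-A$ has minimum degree at least
$K-m\ge4r$. So for each edge $e=uv$ of $H$ we can choose neighbors $u_e$ of
$u$ and $v_e$ of $v$ in $G$, in such a way that all $2r$ chosen vertices are
distinct and lie outside $A\cup V(H)$.

Apply Theorem~\ref{main} to the $r$ sets $\{u_e,v_e\}$ and the at most $2r$
singletons $\{u\}$ with $u\in V(H)$. Its hypotheses hold because
$\max\{K-k,K-m\}\ge K/2$. For each edge $e=uv$, take a $u_e$-$v_e$ path in the
connected subgraph containing $\{u_e,v_e\}$, and extend it by the edges $uu_e$
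and $v_ev$. These paths form $H'$. Moreover, $G-S$ is $k$-connected for every
$S\subseteq V(H')$.

For (i), let $uv$ be the given edge, and use this construction with $H$
consisting of the single edge $uv$. Then $H'$ is a $u$-$v$ path of length at
least three. A shortest cycle through $uv$ in $G[V(H')]$ is induced, and it
can be taken as $O$.
\end{proof}

Finally, Theorem~\ref{path} shows that for fixed $0<\varepsilon\le1$ and large
$k$, a $\lceil(1+\varepsilon)k\rceil$-connected graph in which the conclusion
of Conjecture~\ref{lovasz} fails must have $2^{\Omega(\sqrt{\varepsilon k})}$
vertices. Our proof uses $n$ both in the number of merging rounds and in the
union bound, and we have not been able to remove either dependence. This
leaves the following question.

\begin{question}
Is connectivity $k+(\log k)^{O(1)}$ sufficient in Conjecture~\ref{lovasz} for
all large $k$, regardless of the number of vertices?
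\end{question}

\end{document}
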